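\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\defeq}{\triangleq}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Optimality for\\ the Active LZ Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The active LZ algorithm of Farias, Moallemi, Van Roy, and Weissman
controls an environment with finite but unknown memory. Its authors
showed that its average cost converges almost surely to the optimum. We
give a short, self-contained proof of this theorem based on visit
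counts. Eventually, the greedy action is optimal at every long enough
context whose count exceeds a fixed power of $\log t$. A halving argument
shows that almost all of the time is spent at such contexts. The proof
needs one concentration inequality, and no coding bounds or coupling. It
also weakens the condition on the exploration rate to one that does not
involve the environment.
\end{abstract}

\begin{IEEEkeywords}
Reinforcement learning, Lempel-Ziv parsing, average cost, dynamic
programming, exploration.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{uppose} that an agent must act in an environment for
which it has no model. At time $t=1,2,\ldots$ it sees $X_t\in\X$,
responds with $A_t\in\A$, and pays $g(X_t,A_t,X_{t+1})$. The sets $\X$
and $\A$ are finite, and $|g|\le g_{\max}$. The environment has finite
memory: for some integer $K\ge1$, some kernel $P$, and all $t\ge K$,
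\begin{equation}\label{eq:kernel}
\Pr(X_{t+1}=x\mid X_1^t,A_1^t)=P(x\mid X^t_{t-K+1},A^t_{t-K+1}),
\end{equation}
where $X_s^t=(X_s,\ldots,X_t)$. The agent is told neither $P$ nor $K$,
and wants its cost per unit time to be as small as if it knew both. An
example is a repeated game against an opponent who reacts to a bounded
number of past rounds.

For this problem, Farias, Moallemi, Van Roy, and Weissman \cite{FMVW}
introduced the \emph{active LZ algorithm}. It grows a Lempel-Ziv tree of
contexts, runs dynamic programming with a discount factor $\alpha$ on
that tree, and tries a random action with probability $\gamma_t$. Their
main result \cite[Theorem~2]{FMVW} is that the average cost converges
almost surely to the optimum, provided that $\alpha$ is close enough to
$1$, that $\gamma_t\downarrow0$, and that
\begin{equation}\label{eq:oldgamma}
\gamma_t\ge(a_1/\log t)^{1/(a_2\bar K)}.
\end{equation}
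Here $a_1>0$ and $a_2>1$ are arbitrary, and $\bar K\ge1$ is a look-ahead
depth that depends on the unknown environment.

We prove the same conclusion, for the same algorithm, whenever
\begin{equation}\label{eq:gamma}
\gamma_t\downarrow0
\quad\text{and}\quad
\frac{\gamma_t\log t}{\log\log t}\to\infty .
\end{equation}
The exponent in \eqref{eq:oldgamma} is less than $1$ whatever the value
of $\bar K$, so \eqref{eq:gamma} covers every schedule allowed in
\cite{FMVW}.

The only earlier proof that we know of is the original one. It bounds the
logarithmic loss of the tree's predictions by the Krichevsky-Trofimov
redundancy bound, in the manner of Feder et al.\ \cite{Feder92}, and
converts this to total variation by Pinsker's inequality. That controls
the error only on average, and only at contexts that the trajectory
visits. A further argument with interleaved martingales extends the
control $\bar K$ levels down the tree. Finally, the trajectory is
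coupled, block by block, to a family of optimally controlled chains.

Our proof looks only at how often each context has been seen. The tree
has at most $t$ nodes at time $t$, so a union bound makes the estimates
accurate \emph{simultaneously} at all long contexts whose counts exceed a
power of $\log t$. Contexts with smaller counts are quickly left behind,
because choosing the least-tried action at least halves the count. A
phrase therefore spends about $(\log\log t)/\gamma_t$ steps at small
counts, whereas the average phrase length is at least of order $\log t$.
This comparison is the source of condition \eqref{eq:gamma}.

Several ingredients are borrowed. From \cite{FMVW} we keep the use of the
Bellman contraction along the tree, and the plan of first showing that
non-optimal actions are rare. Trusting a state once its count passes a
threshold is the device of Kearns and Singh \cite{KS02}. Passing visit
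counts from a node to its children is familiar from consistency proofs
for Monte Carlo tree search \cite{Kocsis06,Painter23}. The halving
argument is the bound on light edges of Sleator and Tarjan \cite{ST83},
and the bound on the number of phrases is due to Lempel and Ziv
\cite{LZ76,ZL78}. Our last step is a discounted form of Mandl's
martingale argument \cite{Mandl74}, with a pigeonhole argument in place
of Blackwell optimality \cite{Blackwell62}. Our contribution is to use
halving to show that a polylogarithmic threshold is affordable, which is
what makes the union bound sufficient. All of these steps are proved
below.

Section~\ref{sec:problem} fixes notation and Section~\ref{sec:scheme}
recalls the algorithm. Section~\ref{sec:analysis} contains the proof,
which ends with the main result, Theorem~\ref{th:opt}.
Section~\ref{sec:conclusion} offers closing remarks.

\section{Problem Formulation}\label{sec:problem}

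A \emph{context} of length $|v|=\ell\ge1$ is a word
$v=x_1a_1x_2\cdots a_{\ell-1}x_\ell$ that alternates between observations
and actions. Its \emph{children} are the contexts $vax$ with $a\in\A$ and
$x\in\X$. We write $g(v,a,x)\defeq g(x_\ell,a,x)$. The history
$H_t\defeq X_1A_1\cdots X_t$ is itself a context.

A \emph{state} is a context of length $K$. We apply any function of the
state to a longer context by reading its suffix of length $K$. With this
convention, the right side of \eqref{eq:kernel} is $P(x|H_t,A_t)$, and the
states form a finite Markov decision process.

A \emph{stationary policy} $\mu$ maps states to actions. Let
$\lambda_\mu(s)$ be the limit of its expected average cost from state
$s$, which exists because the chain is finite. We make the same standing
assumption as \cite{FMVW}.

\begin{assumption}\label{as:const}
The optimal average cost $\min_\mu\lambda_\mu(s)$ has the same value
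$\lambda^*$ at every state $s$.
\end{assumption}

For $\alpha\in(0,1)$, let $J_{\mu,\alpha}(s)$ be the expected
$\alpha$-discounted cost of $\mu$, and let
$J_\alpha\defeq\min_\mu J_{\mu,\alpha}$. This function solves the Bellman
equation \cite[Ch.~1]{Bertsekas}: for $|v|\ge K$,
\begin{equation}\label{eq:bellman}
\begin{split}
J_\alpha(v)&=\min_a Q_\alpha(v,a),\\
Q_\alpha(v,a)&\defeq\sum_x P(x|v,a)\big[g(v,a,x)+\alpha J_\alpha(vax)\big].
\end{split}
\end{equation}
Let $\Ascr^*_\alpha(v)$ be the set of minimizing actions. Both
$|J_\alpha|$ and $|Q_\alpha|$ are at most $g_{\max}/(1-\alpha)$.

Convergence of Ces\`aro means implies convergence of Abel means to the
same limit, so $(1-\alpha)J_{\mu,\alpha}(s)\to\lambda_\mu(s)$ as
$\alpha\uparrow1$. There are finitely many $\mu$ and $s$, and
Assumption~\ref{as:const} gives
\begin{equation}\label{eq:abel}
\delta_\alpha\defeq\max_s\big|(1-\alpha)J_\alpha(s)-\lambda^*\big|\to0
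\quad\text{as }\alpha\uparrow1 .
\end{equation}

\section{The Universal Scheme}\label{sec:scheme}

Algorithm~\ref{alg:lz} is the active LZ algorithm of \cite{FMVW}, written
in the notation above. It stores a count $N(v)$ and a value $\hat J(v)$
for each context. These determine the estimates
\begin{align}
\hat P(x|v,a)&\defeq\frac{N(vax)+1/2}{\sum_y N(vay)+|\X|/2},
\label{eq:phat}\\
\hat Q(v,a)&\defeq\sum_x\hat P(x|v,a)\big[g(v,a,x)+\alpha\hat J(vax)\big].
\label{eq:qhat}
\end{align}
An action is \emph{greedy} at $v$ if it minimizes $\hat Q(v,\cdot)$. Ties
may be broken in any way.

\begin{algorithm}[t]
\caption{The active LZ algorithm \cite{FMVW}.}\label{alg:lz}
\begin{algorithmic}[1]
\REQUIRE $\alpha\in(0,1)$ and probabilities $\{\gamma_t\}$
\STATE $N(\cdot)\leftarrow0$, $\hat J(\cdot)\leftarrow0$,
  $\tau\leftarrow1$
\FOR{$t=1,2,\ldots$}
\STATE observe $X_t$ and set $V_t\leftarrow X_\tau A_\tau\cdots X_t$
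\IF{$N(V_t)>0$}
\STATE with probability $\gamma_t$, draw $A_t$ uniformly from $\A$;
  otherwise let $A_t$ be greedy at $V_t$
\ELSE
\STATE draw $A_t$ uniformly from $\A$
\FOR{each context $v$ that is a prefix of $V_t$, starting with $V_t$ and
  in order of decreasing length}
\STATE $N(v)\leftarrow N(v)+1$
\STATE $\hat J(v)\leftarrow\min_a\hat Q(v,a)$\label{line:update}
\ENDFOR
\STATE $\tau\leftarrow t+1$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

When $N(V_t)=0$, we say that the \emph{phrase} $V_t$ is completed at time
$t$, and a new phrase begins at time $t+1$. The tables $N$ and $\hat J$
change only when a phrase is completed. Every phrase is eventually
completed, because only finitely many counts are positive when it begins.

\section{Analysis}\label{sec:analysis}

Throughout this section, $\alpha\in(0,1)$ is fixed and $\{\gamma_t\}$
satisfies \eqref{eq:gamma}. Logarithms are natural unless a base is
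shown, and $\log^rt$ means $(\log t)^r$.

\subsection{Preliminaries}

Let $N_t,\hat J_t,\hat P_t,\hat Q_t$ denote the tables and estimates just
before $A_t$ is chosen. Like $V_t$, they are functions of $H_t$. Write
$\E_t$ for expectation given $H_t$, and
$\pi_t(a)\defeq\Pr(A_t=a\mid H_t)$. In both branches of the algorithm,
\begin{equation}\label{eq:explore}
\pi_t(a)\ge\gamma_t/|\A|\quad\text{for every }a\in\A .
\end{equation}
We use three deterministic facts about the tree.

(F1) \emph{$N_t(v)$ is the number of phrases completed before time $t$
that have $v$ as a prefix. These phrases are distinct, and $N_t(v)>0$
exactly when $v$ is one of them.} Indeed, just before a phrase is
completed, its own count is zero and its proper prefixes have positive
counts. In particular,
\begin{equation}\label{eq:children}
\sum_{a,x}N_t(vax)\le N_t(v).
\end{equation}

(F2) \emph{If $N_t(v)>0$, then $\hat J_t(v)=\min_a\hat Q_t(v,a)$.} This is
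because $\hat Q(v,\cdot)$ depends only on the table entries of the
children of $v$, and any update of a child is followed by
line~\ref{line:update} at $v$. Also, by induction over the updates,
$|\hat J_t|$ and $|\hat Q_t|$ are at most $B\defeq g_{\max}/(1-\alpha)$.

(F3) \emph{The number $c(T)$ of phrases begun by time $T$ is
$O(T/\log T)$.} To see this, let $b=|\X||\A|+1$ and $L=\frac12\log_bT$.
At most $b^L=\sqrt T$ contexts have length at most $L$, and at most $T/L$
completed phrases are longer than $L$. Completed phrases are distinct, so
$c(T)\le\sqrt T+T/L+1$.

Our one probabilistic tool is the Azuma-Hoeffding inequality
\cite{Hoeffding63,Azuma67}, combined with a union bound.

\begin{lemma}\label{le:conc}
Let $Y_t$ be a function of $H_{t+1}$, bounded by a constant that does not
depend on $t$. For $j\ge1$, let $\xi_{j,t}\in\{0,1\}$ be a function of
$H_t$. Almost surely, for all large $T$ and all $j\le T$,
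\[
\Big|\sum_{t<T}\xi_{j,t}(Y_t-\E_tY_t)\Big|
\le\Big(\sum_{t<T}\xi_{j,t}\Big)^{1/2}\log T .
\]
In particular, almost surely, for all large $T$,
\begin{equation}\label{eq:lln}
\Big|\sum_{t<T}(Y_t-\E_tY_t)\Big|\le\sqrt T\log T .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The analysis is organized around the following sets.

\begin{definition}[Familiar Contexts]
For an integer $r\ge1$, the set of $r$-familiar contexts at time $t$ is
\[
\Cscr_t^r\defeq\{v:\ |v|\ge K,\ N_t(v)\ge\log^rt\}.
\]
\end{definition}

Sections~\ref{se:trans} and~\ref{se:dp} show that, for a suitable $r$,
greedy actions are optimal at all $r$-familiar contexts.
Section~\ref{se:halving} shows that, for every $r$, the current context
is $r$-familiar almost all of the time.

\subsection{Transition Probabilities at Familiar Contexts}\label{se:trans}

At a familiar context the estimate $\hat P_t$ is accurate. Moreover, each
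child that can occur is also familiar, at the price of one factor of
$\log t$.

\begin{lemma}\label{le:trans}
Fix $r\ge3$. Almost surely, the following hold as $t\to\infty$, uniformly
over $v\in\Cscr_t^{r+1}$, $a\in\A$, and $x\in\X$:
\begin{enumerate}
\item[(i)] $\hat P_t(x|v,a)=P(x|v,a)+o(1)$;
\item[(ii)] if $P(x|v,a)>0$, then $vax\in\Cscr_t^r$ once $t$ is large.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\xi_{j,u}=1$ if the $j$th phrase was completed before time $u$ and
equals $V_u$, and let $\xi_{j,u}=0$ otherwise. Apply Lemma~\ref{le:conc}
to $Y_u=\I{A_u=a,\,X_{u+1}=x}$, for each of the finitely many pairs
$(a,x)$. We use its conclusion at the starting time $T\le t$ of the
current phrase, which tends to infinity with $t$.

Let $v\in\Cscr_t^{r+1}$ and $n=N_t(v)$. By (F1), $v$ is the $j$th phrase
for some $j\le T$. The times $u<T$ with $\xi_{j,u}=1$ are the visits to
$v$ made by the other $n-1$ completed phrases with prefix $v$. Each of
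these phrases continues past $v$, so
$\sum_{u<T}\xi_{j,u}Y_u=N_t(vax)$. At these times $v$ is a suffix of
$H_u$, and $|v|\ge K$, so $\E_uY_u=\pi_u(a)P(x|v,a)$. Therefore
\begin{equation}\label{eq:count}
\big|N_t(vax)-W\,P(x|v,a)\big|\le\sqrt n\log t,
\end{equation}
where, by \eqref{eq:explore} and the monotonicity of $\gamma_t$,
\[
W\defeq\sum_{u<T}\xi_{j,u}\pi_u(a)\ge\frac{(n-1)\gamma_t}{|\A|}.
\]
Since $\gamma_t\log t\to\infty$, we have $n/\log t=o(W)$ uniformly. Since
$n\ge\log^{r+1}t\ge\log^4t$, both $\sqrt n\log t$ and $\log^rt$ are at
most $n/\log t$. Hence, uniformly,
\[
\frac{N_t(vax)}{W}=P(x|v,a)+o(1),\qquad\frac{W}{\log^rt}\to\infty .
\]
Dividing the numerator and denominator of \eqref{eq:phat} by $W$ gives
(i). The kernel $P$ has a smallest positive entry, which gives (ii).
\end{IEEEproof}

\subsection{A Dynamic Programming Lemma}\label{se:dp}

Each extra factor of $\log t$ in the threshold now shrinks the bound on
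the error of $\hat Q_t$ by the factor $\alpha$.

\begin{lemma}\label{le:dp}
There is an integer $r$ such that, almost surely, for all large $t$ and
all $v\in\Cscr_t^r$, every minimizer of $\hat Q_t(v,\cdot)$ belongs to
$\Ascr^*_\alpha(v)$.
\end{lemma}
\begin{IEEEproof}
With the convention that an empty maximum is $0$, define
\[
e_r\defeq\limsup_{t\to\infty}\ \max_{v\in\Cscr_t^r,\ a\in\A}
\big|\hat Q_t(v,a)-Q_\alpha(v,a)\big|\le2B .
\]
Let $r\ge3$. Subtract \eqref{eq:bellman} from \eqref{eq:qhat} and use
Lemma~\ref{le:trans}(i) and $|\hat J_t|\le B$. Uniformly over
$v\in\Cscr_t^{r+1}$,
\begin{multline*}
\hat Q_t(v,a)-Q_\alpha(v,a)\\
=\alpha\sum_xP(x|v,a)\big[\hat J_t(vax)-J_\alpha(vax)\big]+o(1).
\end{multline*}
By Lemma~\ref{le:trans}(ii), for large $t$ every child $w=vax$ with
positive weight in this sum lies in $\Cscr_t^r$. For such $w$, (F2) and
\eqref{eq:bellman} give
\[
|\hat J_t(w)-J_\alpha(w)|\le\max_{a'}|\hat Q_t(w,a')-Q_\alpha(w,a')|.
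\]
Thus $e_{r+1}\le\alpha e_r$, and so $e_r\le2B\alpha^{r-3}$ almost surely.

There are finitely many states and actions, so for some $\Delta>0$ we
have $Q_\alpha(v,a)\ge J_\alpha(v)+\Delta$ whenever
$a\notin\Ascr^*_\alpha(v)$. Choose $r\ge3$ with
$2B\alpha^{r-3}<\Delta/2$. For large $t$, the error
$|\hat Q_t-Q_\alpha|$ is then less than $\Delta/2$ throughout
$\Cscr_t^r$, and no action outside $\Ascr^*_\alpha(v)$ can minimize
$\hat Q_t(v,\cdot)$.
\end{IEEEproof}

\subsection{Time Spent at Unfamiliar Contexts}\label{se:halving}

The value of $r$ just obtained may be large. The next lemma shows that it
costs only a constant factor.

\begin{lemma}\label{le:halving}
Suppose that $|\A|\ge2$. For every $r\ge1$, almost surely,
\[
\frac1T\sum_{t<T}\I{V_t\notin\Cscr_t^r}
=O\Big(\frac{\log\log T}{\gamma_T\log T}\Big).
\]
\end{lemma}
\begin{IEEEproof}
Each phrase contains at most $K$ times at which $|V_t|<K$ or
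$N_t(V_t)=0$. By (F3), these times make up a fraction $O(1/\log T)$. It
remains to bound the sum of
\[
Z_t\defeq\I{0<N_t(V_t)<\log^rt}.
\]
Let $a_t^\circ$ be the least-tried action at $V_t$, that is, the first
minimizer of $\sum_xN_t(V_tax)$ in some fixed ordering of $\A$. Set
$Y_t\defeq Z_t\I{A_t=a_t^\circ}$.

Within a phrase the table $N$ is fixed, so by \eqref{eq:children} the
count of the current context never increases. If $Y_t=1$, then the phrase
continues and, by \eqref{eq:children} and $|\A|\ge2$, the count of the
next context is at most $N_t(V_t)/2$. At every time $t<T$ with $Y_t=1$,
the count lies between $1$ and $\log^rT$. Each phrase therefore contains
at most $1+r\log_2\log T$ such times.

On the other hand, \eqref{eq:explore} gives
$\E_tY_t\ge Z_t\gamma_T/|\A|$ for $t<T$. By \eqref{eq:lln}, for large
$T$,
\begin{align*}
\frac{\gamma_T}{|\A|}\sum_{t<T}Z_t
&\le\sum_{t<T}Y_t+\sqrt T\log T\\
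&\le c(T)(1+r\log_2\log T)+\sqrt T\log T .
\end{align*}
Fact (F3) completes the proof.
\end{IEEEproof}

\subsection{Average Cost Optimality}

Together, Lemmas~\ref{le:dp} and~\ref{le:halving} show that non-optimal
actions are rare.

\begin{theorem}\label{th:rare}
Let $\alpha\in(0,1)$ and let $\{\gamma_t\}$ satisfy \eqref{eq:gamma}.
Under the active LZ algorithm, almost surely,
\[
\frac1T\sum_{t=K}^{T-1}\I{A_t\notin\Ascr^*_\alpha(H_t)}
=O\Big(\frac1T\sum_{t<T}\gamma_t+\frac{\log\log T}{\gamma_T\log T}\Big).
\]
In particular, the left side tends to $0$.
\end{theorem}
\begin{IEEEproof}
If $|\A|=1$ the left side is zero, so let $|\A|\ge2$. Take $r$ from
Lemma~\ref{le:dp}. Let $Y_t=\I{A_t\notin\Ascr^*_\alpha(H_t)}$ for
$t\ge K$, and $Y_t=0$ for $t<K$. If $t$ is large and $V_t\in\Cscr_t^r$,
then all greedy actions lie in
$\Ascr^*_\alpha(V_t)=\Ascr^*_\alpha(H_t)$, and one of them is chosen with
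probability at least $1-\gamma_t$. Hence, for all large $t$,
\[
\E_tY_t\le\gamma_t+\I{V_t\notin\Cscr_t^r}.
\]
Sum over $t<T$, and apply \eqref{eq:lln} and Lemma~\ref{le:halving}.
\end{IEEEproof}

The main theorem now follows by telescoping the Bellman equation.

\begin{theorem}\label{th:opt}
Under Assumption~\ref{as:const}, there is an $\bar\alpha<1$, depending
only on $P$ and $g$, with the following property. If
$\alpha\in(\bar\alpha,1)$ and $\{\gamma_t\}$ satisfies \eqref{eq:gamma},
then, under the active LZ algorithm,
\[
\lim_{T\to\infty}\frac1T\sum_{t=1}^Tg(X_t,A_t,X_{t+1})=\lambda^*
\quad\text{a.s.}
\]
In particular, this holds if $\gamma_t\downarrow0$ and
\eqref{eq:oldgamma} is satisfied for some $a_1>0$, $a_2>1$, and
$\bar K\ge1$.
\end{theorem}
\begin{IEEEproof}
As $\beta$ ranges over $(0,1)$, the map $\Ascr^*_\beta$ from states to
sets of actions takes finitely many values. Choose $\bar\alpha<1$ beyond
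every value of $\beta$ whose map does not recur arbitrarily close to $1$.
For $\alpha\in(\bar\alpha,1)$, there is then a sequence of discount
factors $\beta\uparrow1$ with $\Ascr^*_\beta=\Ascr^*_\alpha$.

Fix one such $\beta$. Write $g_t=g(X_t,A_t,X_{t+1})$, and let
\[
Y_t=g_t+\beta J_\beta(H_{t+1})-Q_\beta(H_t,A_t)
\]
for $t\ge K$, with $Y_t=0$ for $t<K$. These variables are bounded, and
$\E[Y_t\mid H_t,A_t]=0$ by \eqref{eq:kernel} and \eqref{eq:bellman}. So
\eqref{eq:lln} gives $\sum_{t\le T}Y_t=o(T)$ almost surely. By
Theorem~\ref{th:rare} and $\Ascr^*_\beta=\Ascr^*_\alpha$, we have
$Q_\beta(H_t,A_t)=J_\beta(H_t)$ for all but $o(T)$ times $t\le T$. Hence
\begin{align*}
\sum_{t=1}^Tg_t
&=\sum_{t=K}^T\big[J_\beta(H_t)-\beta J_\beta(H_{t+1})\big]+o(T)\\
&=\sum_{t=K}^T(1-\beta)J_\beta(H_t)+o(T).
\end{align*}
It follows that, almost surely,
\begin{equation}\label{eq:final}
\limsup_{T\to\infty}\Big|\frac1T\sum_{t=1}^Tg_t-\lambda^*\Big|
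\le\delta_\beta .
\end{equation}
Let $\beta\uparrow1$ along the sequence and use \eqref{eq:abel}.
\end{IEEEproof}

Costs are bounded, so the expected average cost also converges to
$\lambda^*$.

\subsection{Choice of Discount Factor}

As in \cite{FMVW}, how close $\alpha$ must be to $1$ depends on the
environment. A smaller $\alpha$ still comes with a guarantee. The
derivation of \eqref{eq:final} is valid with $\beta=\alpha$ for every
$\alpha\in(0,1)$, so the average cost is always asymptotically within
$\delta_\alpha$ of $\lambda^*$. We do not analyze the variant with a
time-varying discount factor that is sketched in \cite{FMVW}.

\subsection{On the Rate of Convergence}

The two terms in Theorem~\ref{th:rare} are balanced by taking
$\gamma_t=(\log\log t/\log t)^{1/2}$ for $t\ge16$, and $\gamma_t=1$
before that. The fraction of actions outside $\Ascr^*_\alpha$ is then
almost surely
\[
O\big(\sqrt{\log\log T/\log T}\big).
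\]
Neither this schedule nor the exponent depends on the environment,
although the implied constant does. Under \eqref{eq:oldgamma}, by
contrast, the fraction of time spent exploring is already at least of
order $(\log T)^{-1/(a_2\bar K)}$.

\section{Conclusion}\label{sec:conclusion}

The optimality of the active LZ algorithm comes down to two properties of
its counts. Polylogarithmic counts are large enough for uniformly correct
decisions, and smaller counts are halved too often to occupy much of a
phrase. The compression properties of the estimator \eqref{eq:phat} play
no part, and the kernel may have zero entries.

The full strength of \eqref{eq:gamma} is needed only to make the bound in
Lemma~\ref{le:halving} vanish. We do not know whether a substantially
faster decay of $\gamma_t$ still gives optimality in every environment
that satisfies Assumption~\ref{as:const}.

\appendix[Proof of Lemma~\ref{le:conc}]

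Let $|Y_t|\le C$, where $C>0$. Hoeffding's lemma \cite{Hoeffding63}
states that a random variable $Y$ with values in $[-C,C]$ satisfies
$\E e^{\theta(Y-\E Y)}\le e^{\theta^2C^2/2}$ for all real $\theta$. Fix
$j$ and $T$, and put
\[
M=\sum_{t<T}\xi_{j,t}(Y_t-\E_tY_t),\qquad S=\sum_{t<T}\xi_{j,t}.
\]
Applying Hoeffding's lemma conditionally on $H_t$, for $t=T-1,\ldots,1$,
gives $\E\exp(\theta M-\theta^2C^2S/2)\le1$. For $1\le n\le T$, take
$\theta=\pm\log T/(C^2\sqrt n)$. Markov's inequality yields
\[
\Pr\big(S=n,\ |M|>\sqrt n\log T\big)
\le2\exp\Big(-\frac{\log^2T}{2C^2}\Big).
\]
If $S=0$, then $M=0$. A union bound over $j\le T$ and $n\le T$ shows that
the claim fails at time $T$ with probability at most
$2T^2\exp(-\log^2T/(2C^2))$. This is summable in $T$, so the
Borel-Cantelli lemma proves the first assertion. Taking $\xi_{j,t}=1$ for
all $j$ and $t$ gives \eqref{eq:lln}.\hfill\IEEEQED

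\end{document}
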